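\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}

\begin{document}

\title[Carleson operators along quadratic hypersurfaces: a short proof]{On polynomial Carleson operators along quadratic hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anderson, Maldague, Pierce and Yung on polynomial Carleson operators along the graph of a non-degenerate quadratic form in $n\geq 2$ variables. It covers every signature, every class of phases allowed in their theorem, and all $1<p<\infty$. Plancherel's theorem reduces the problem to a single scale. At that scale, a $TT^*$ argument along lines reduces it to the nonvanishing of one determinant, which we verify without expanding the determinant.
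\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a non-degenerate real quadratic form on $\R^n$, let $\ga(y)=(y,Q(y))$ parametrize its graph in $\R^{n+1}$, and let $K$ be a Calder\'on--Zygmund kernel on $\R^n$ (see \S\ref{sec_CZ}). Each real polynomial $P$ on $\R^n$ determines a modulated singular Radon transform, given on Schwartz functions by
\[
R_Pf(x)=\int_{\R^n}f(x-\ga(y))e^{iP(y)}K(y)\,dy,\qquad x\in\R^{n+1}.
\]
Taking a pointwise supremum over a class of phases $P$ produces a Carleson operator of Radon-type. The purpose of this paper is to give a simple proof of the following result of Anderson, Maldague, Pierce and Yung \cite[Thm.~1.1]{AMPY24}.

\begin{thm}\label{thm_main}
Let $n\geq2$ and $d\geq 2$. For $2\leq j\leq d$, let $p_j$ be a real polynomial on $\R^n$ that is homogeneous of degree $j$ (possibly zero), and assume that $p_2$ is not a nonzero multiple of $Q$. Put
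\[
\Qcal_d=\Span_\R\{p_2,\ldots,p_d\}.
\]
Then for every $1<p<\infty$ there is a constant $C$, depending only on $n,d,p,Q,K$ and $p_2,\ldots,p_d$, such that every Schwartz function $f$ satisfies
\[
\Big\|\sup_{P\in\Qcal_d}|R_Pf|\Big\|_{L^p(\R^{n+1})}\leq C\|f\|_{L^p(\R^{n+1})}.
\]
\end{thm}

We quote only the classical facts collected in \S\ref{sec_prelim}: the dyadic decomposition of $K$, the $L^p$ bounds for Radon transforms without modulation, and the van der Corput and sublevel set estimates for polynomials. The original proof relies on these facts as well. No result of \cite{AMPY24} is used.

\subsection{Relation to previous work}
Maximal modulations of singular integrals go back to Carleson \cite{Car66}, who treated linear phases. Stein and Wainger \cite{SW01} showed that polynomial phases without linear terms can be handled by a $TT^*$ argument. Arbitrary polynomial phases were treated with time-frequency analysis by Lie \cite{Lie20} and Zorin-Kranich \cite{Zor21}.

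Pierce and Yung \cite{PY19} brought the Stein--Wainger method to Radon transforms, and proved Theorem \ref{thm_main} for $Q(y)=|y|^2$. Their proof, and its extension to all signatures in \cite{AMPY24}, have two long parts. The first controls the supremum over scales. It compares the operator with a flat analogue, applies the Stein--Wainger estimate to the latter, and bounds the difference by several $TT^*$ computations involving Littlewood--Paley projections. The second part bounds an oscillatory integral over a hyperplane, whose phase contains two stopping-times. In \cite{AMPY24}, one stopping-time is removed by a projection built from an adjugate matrix. The projection is expanded to first order, and the resulting polynomials are shown to be nonzero through a case analysis and a comparison of coefficients. Zhu \cite{Zhu26} has recently kept the first part and modified the second, to treat large spaces of homogeneous phases of one degree on the paraboloid.

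The work closest to ours is that of Zhang \cite{Zha26}, who gave a short proof in the model case $n=2$, $Q(y)=|y|^2$, with phases $\lambda(y_1^3+y_2^3)$, and also treated the phases $\lambda_1y_1^3+\lambda_2y_2^3$. Two features of our proof are already present there: $TT^*$ is applied at a single scale only, and in the two-parameter case the phase on a line is bounded below by an explicit $3\times3$ determinant.

In other directions, Beltran, Guo and Hickman \cite{BGH24} and Hsu and Lie \cite{HL24} treated monomial phases for $n=1$, while Becker \cite{Bec23} and Hsu and Lie \cite{HL26} treated modulation-invariant operators. The authors of \cite{HL26} note that their methods implicitly recover part of Theorem \ref{thm_main}. We know of no earlier proof of the full theorem other than that of \cite{AMPY24}.

\subsection{Overview of the argument}
The proof has four steps.

{\bf Step 1} (\S\ref{sec_L2}) reduces Theorem \ref{thm_main} to an $L^2$ bound, with decay $r^{-\del}$, for the pieces of the operator on which the phase has size $r$. This is the reduction of \cite{SW01,PY19}.

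{\bf Step 2} (\S\ref{sec_scale}) removes the supremum over scales. Up to an error controlled by the maximal Radon transform, we may assume that there are only $r^{O(1)}$ phases and that each amplitude has mean zero. Then only $O(\log 2r)$ scales matter at any given frequency. This is the square function method for lacunary maximal operators \cite{SW78,DR86}, and it replaces the comparison with a flat operator.

{\bf Step 3} (\S\ref{sec_TT}) applies $TT^*$ at the unit scale. We average the resulting integral over translations that leave the second stopping-time fixed. This produces one-dimensional oscillatory integrals, with no need for adapted coordinates or a partition of unity. Their phases are bounded below by a $d\times d$ determinant $D_P$ that involves only the first stopping-time. The idea of eliminating a stopping-time by linear algebra comes from \cite{AMPY24}, and $D_P$ is an analogue of the determinant in \cite{Zha26}.

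{\bf Step 4} (\S\ref{sec_det}) shows that $D_P$ does not vanish identically on the relevant set when $P\neq0$. If it did, the restrictions of $P$ to a whole family of parallel lines would lie in one linear space, which contains no polynomial of degree one or two. Euler's identity then forces $P=0$. This step replaces the computations of \cite[\S7]{AMPY24} and is the main new point.

\section{Preliminaries}\label{sec_prelim}

We write $X\ll Y$ if $|X|\leq CY$, with $C$ depending at most on the data listed in Theorem \ref{thm_main}. The closed unit ball of $\R^n$ is $B_1$. For a polynomial $F$ in any number of variables, $\|F\|$ denotes the sum of the absolute values of its non-constant coefficients. This is a norm on $\Qcal_d$, and $|P|\leq\|P\|$ on $B_1$ for $P\in\Qcal_d$.

Write $Q(y)=y\cdot Ay$ with $A$ symmetric and invertible, and set
\[
\langle y,z\rangle=y\cdot Az,\qquad v^\perp=\{y\in\R^n:\langle y,v\rangle=0\}.
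\]
Enlarging $\Qcal_d$ only strengthens the theorem. Since $n\geq2$, we may therefore assume that \emph{every $p_j$ is nonzero and $p_2$ is not a multiple of $Q$}.

\subsection{Calder\'on--Zygmund kernels}\label{sec_CZ}
As in \cite{AMPY24}, $K$ is a tempered distribution with $\widehat K\in L^\infty$ that agrees away from the origin with a $C^1$ function satisfying $|\partial^\alpha K(y)|\ll|y|^{-n-|\alpha|}$ for $|\alpha|\leq1$. By \cite[\S5]{SW01}, there are $C^1$ functions $\phi_k$ supported in $\{1/4\leq|y|\leq1\}$ such that, in the sense of distributions,
\begin{equation}\label{K_dec}
K(y)=\sum_{k\in\Z}2^{-kn}\phi_k(2^{-k}y),\qquad\text{with}\quad\|\phi_k\|_{C^1}\ll1,\quad\int\phi_k=0.
\end{equation}

\subsection{Van der Corput estimates}
We use \cite[Props.~2.1 and 2.2]{SW01} in the following form; see also \cite[Lemma 3.3]{PY19}.

\begin{lemma}\label{lemma_vdC}
Let $F$ be a non-constant real polynomial of degree at most $N$ on $\R^m$, and let $B\subset\R^m$ be a ball centered at the origin. For every convex set $E\subset B$, every $\psi\in C^1(B)$ and every $\rho>0$,
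\begin{align}
\Big|\int_Ee^{iF}\psi\Big|&\leq C\|F\|^{-1/N}\|\psi\|_{C^1},\label{vdC}\\
|\{y\in B:|F(y)|\leq\rho\}|&\leq C(\rho/\|F\|)^{1/N},\label{sublevel}
\end{align}
where $C$ depends only on $m$, $N$ and the radius of $B$.
\end{lemma}

\subsection{Singular and maximal Radon transforms}
For $k\in\Z$ and a $C^1$ function $a$ supported in $B_1$, define
\[
I_k[a]f(x)=\int_{\R^n}f(x-\ga(2^ky))a(y)\,dy.
\]
Let $2^k\circ\xi=(2^k\xi_1,\ldots,2^k\xi_n,4^k\xi_{n+1})$, so that $\ga(2^ky)=2^k\circ\ga(y)$. Then $I_k[a]$ is conjugate to $I_0[a]$ under this dilation. Its Fourier multiplier is $m_a(2^k\circ\xi)$, where $m_a(\xi)=\int e^{-i\xi\cdot\ga(y)}a(y)\,dy$. We have
\begin{equation}\label{mult}
|m_a(\xi)|\ll\|a\|_{C^1}\min(|\xi|,|\xi|^{-1/2})\qquad\text{if }\int a=0.
\end{equation}
Indeed, the first bound follows from $m_a(0)=0$, and the second from \eqref{vdC}, since $\|\xi\cdot\ga\|\gg|\xi|$.

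The maximal Radon transform and the maximally truncated singular Radon transform are
\[
\Mcal f(x)=\sup_{k\in\Z}\int_{B_1}|f(x-\ga(2^ky))|\,dy,\qquad
\Tcal_*f(x)=\sup_{k_1\leq k_2}\Big|\sum_{k=k_1}^{k_2}I_k[\phi_k]f(x)\Big|.
\]
Note that $|I_k[a]f|\leq\|a\|_\infty\Mcal f$. It is classical that
\begin{equation}\label{classical}
\|\Mcal f\|_{L^p}+\|\Tcal_*f\|_{L^p}\ll\|f\|_{L^p},\qquad1<p<\infty.
\end{equation}
For $\Mcal$, see \cite[Ch.~XI, Thm.~1]{Ste93}. For $\Tcal_*$, this is the theorem of Duoandikoetxea and Rubio de Francia on maximal singular integrals \cite[Thm.~E]{DR86}, in its form for non-isotropic dilations. Its hypotheses are the compact support of the $\phi_k$, the Fourier estimate \eqref{mult} for $a=\phi_k$, and the bound for $\Mcal$. (The argument is written out for the paraboloid in \cite[Appendix]{PY19}.)

\section{Step 1: Reduction to an $L^2$ estimate with decay}\label{sec_L2}

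For $r\geq1$, define
\[
\Ccal_rf=\sup_{k\in\Z}\ \sup_{\substack{P\in\Qcal_d\\ r\leq\|P\|<2r}}|I_k[e^{iP}\phi_k]f|.
\]
At points where $\Mcal f$ is finite, each term is continuous in $P$. Thus the supremum may be taken over a countable set, and $\Ccal_r$ is a well-defined sublinear operator on each $L^p$, $1<p<\infty$.

\begin{thm}\label{thm_step1}
Suppose that for some $\del_0>0$,
\begin{equation}\label{multi}
\|\Ccal_rf\|_{L^2}\ll r^{-\del_0}\|f\|_{L^2}\qquad\text{for all $r\geq1$ and $f\in L^2$.}
\end{equation}
Then Theorem \ref{thm_main} holds.
\end{thm}

\begin{proof}
Given $P\in\Qcal_d$, let $P_k(y)=P(2^ky)$. Then $P_k\in\Qcal_d$ and $\|P_{k+1}\|\geq4\|P_k\|$. By \eqref{K_dec},
\[
R_Pf=\sum_{k\in\Z}I_k[e^{iP_k}\phi_k]f.
\]
The indices $k$ with $\|P_k\|<1$ form an interval, over which $\sum\|P_k\|\ll1$. For these $k$, replacing $e^{iP_k}$ by $1$ changes the $k$-th term by $O(\|P_k\|\Mcal f)$. As for the other indices, each range $[2^\ell,2^{\ell+1})$ with $\ell\geq0$ contains $\|P_k\|$ for at most one $k$. Hence
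\begin{equation}\label{pointwise}
\sup_{P\in\Qcal_d}|R_Pf|\ll\Tcal_*f+\Mcal f+\sum_{\ell\geq0}\Ccal_{2^\ell}f.
\end{equation}
Since $\Ccal_rf\ll\Mcal f$, the operator $\Ccal_r$ is bounded on $L^q$ for every $1<q<\infty$, uniformly in $r$. Marcinkiewicz interpolation with \eqref{multi} gives $\|\Ccal_rf\|_{L^p}\ll r^{-\del(p)}\|f\|_{L^p}$ for some $\del(p)>0$. We take $L^p$ norms in \eqref{pointwise}, apply \eqref{classical}, and sum over $\ell$.
\end{proof}

\section{Step 2: Passage to a single scale}\label{sec_scale}

We next show that it is enough to consider $k=0$ and finitely many phases.

\begin{thm}\label{thm_step2}
Let $0<\del\leq1/d$. Suppose that
\begin{equation}\label{single}
\Big\|\max_{P\in\Lambda}|I_0[e^{iP}\phi]f|\Big\|_{L^2}\ll r^{-\del}\|\phi\|_{C^1}\|f\|_{L^2}
\end{equation}
for all $r\geq1$, all finite sets $\Lambda\subset\{P\in\Qcal_d:\|P\|\geq r\}$, all $C^1$ functions $\phi$ supported in $B_1$, and all $f\in L^2$. Then \eqref{multi} holds with $\del_0=\del/2$.
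\end{thm}

\begin{proof}
Let $\Lambda$ be a maximal $r^{-1}$-separated subset of $\{P\in\Qcal_d:r\leq\|P\|<2r\}$. Since $\Qcal_d$ has dimension $d-1$, we have $\#\Lambda\ll r^{2d-2}$. Fix a smooth function $\chi$ supported in $B_1$ with $\int\chi=1$. For $P\in\Lambda$ and $k\in\Z$, put
\[
c_{k,P}=\int e^{iP}\phi_k,\qquad a_{k,P}=e^{iP}\phi_k-c_{k,P}\chi,\qquad S_kf=\max_{P\in\Lambda}|I_k[a_{k,P}]f|.
\]
Then $|c_{k,P}|\ll r^{-1/d}$ by \eqref{vdC}. Moreover $\int a_{k,P}=0$ and $\|a_{k,P}\|_{C^1}\ll r$.

Replacing a phase in $\Ccal_rf$ by the nearest element of $\Lambda$ costs $O(r^{-1}\Mcal f)$, and subtracting $c_{k,P}\chi$ costs $O(r^{-1/d}\Mcal f)$. Therefore
\begin{equation}\label{square}
\Ccal_rf\ll r^{-1/d}\Mcal f+\Big(\sum_{k\in\Z}|S_kf|^2\Big)^{1/2}.
\end{equation}

We have two bounds for $S_k$. The hypothesis \eqref{single}, after rescaling, and the bound for $c_{k,P}$ give
\begin{equation}\label{S1}
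\|S_kg\|_{L^2}^2\ll r^{-2\del}\|g\|_{L^2}^2.
\end{equation}
Alternatively, we may bound the maximum over $\Lambda$ by an $\ell^2$ sum, and apply Plancherel's theorem and \eqref{mult} to each term. Writing $t_k(\xi)=|2^k\circ\xi|$, we get
\begin{equation}\label{S2}
\|S_kh\|_{L^2}^2\ll r^{2d}\int\min(t_k(\xi)^2,t_k(\xi)^{-1})\,|\widehat h(\xi)|^2\,d\xi.
\end{equation}

Let $L=(2r)^{2d+1}$. Split $f=g_k+h_k$, where $\widehat{g_k}$ is the restriction of $\widehat f$ to $\{L^{-1}\leq t_k\leq L\}$, and apply \eqref{S1} to $g_k$ and \eqref{S2} to $h_k$. For fixed $\xi\neq0$ we have $t_{k+1}(\xi)\geq2t_k(\xi)$. So there are $O(\log L)$ indices $k$ with $L^{-1}\leq t_k(\xi)\leq L$, and the sum of $\min(t_k(\xi)^2,t_k(\xi)^{-1})$ over all other $k$ is $O(L^{-1})$. It follows that
\[
\sum_{k\in\Z}\|S_kf\|_{L^2}^2\ll(r^{-2\del}\log L+r^{2d}L^{-1})\|f\|_{L^2}^2\ll r^{-\del}\|f\|_{L^2}^2.
\]
Together with \eqref{square} and \eqref{classical}, this proves \eqref{multi}.
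\end{proof}

\section{Step 3: Reduction of the single-scale estimate to a determinant $D_P$}\label{sec_TT}

For $P\in\Qcal_d$ and $y,z,v\in\R^n$, consider the following $d$ polynomials in one variable $s$:
\[
P(y+sv),\quad p_2(z+sv),\quad\ldots,\quad p_d(z+sv).
\]
Let $D_P(y,z,v)$ be the determinant of the $d\times d$ matrix whose rows list their coefficients of $s,s^2,\ldots,s^d$. It is linear in $P$ and polynomial in $(y,z,v)$.

For any $P'\in\Qcal_d$, a row operation replaces the first polynomial by $P(y+sv)-P'(z+sv)$ without changing the determinant. Hence, for $z,v$ in a fixed bounded set,
\begin{equation}\label{row}
|D_P(y,z,v)|\ll\|s\mapsto P(y+sv)-P'(z+sv)\|\qquad\text{uniformly in $P'\in\Qcal_d$.}
\end{equation}
Taking $P'=P$ in the row operation also shows that $D_P(y,y,v)=0$.

\begin{thm}\label{thm_step3}
Suppose that for each nonzero $P\in\Qcal_d$ there exist $y,z,v\in\R^n$ with $\langle y-z,v\rangle=0$ and $D_P(y,z,v)\neq0$. Then \eqref{single} holds with $\del=1/(24d^2)$.
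\end{thm}

\begin{proof}
We first make the hypothesis quantitative. For $u,w\in\R^n$, let
\[
v(u,w)=|Au|^2w-(Au\cdot w)Au.
\]
Then $v(u,w)\in u^\perp$, and for $u\neq0$ every vector of $u^\perp$ arises from some $w$. The function
\[
F_P(y,z,w)=D_P(y,z,v(y-z,w))
\]
is a polynomial of degree at most $3d^2$ on $\R^{3n}$ that vanishes at the origin. The triple provided by the hypothesis necessarily has $y\neq z$, so $F_P\not\equiv0$ whenever $P\neq0$. Thus the linear map $P\mapsto F_P$ is injective on the finite-dimensional space $\Qcal_d$, and
\begin{equation}\label{injective}
\|F_P\|\gg\|P\|.
\end{equation}

Now normalize $\|\phi\|_{C^1}=1$. To prove \eqref{single}, it suffices to bound the operator
\[
Tf(x)=\int f(x-\ga(y))e^{iP_x(y)}\phi(y)\,dy
\]
on $L^2$, uniformly over Borel stopping-times $x\mapsto P_x\in\Lambda$. For continuous $g$ of compact support,
\[
TT^*g(x)=\iint g(x')\,e^{iP_x(y)-iP_{x'}(z)}\phi(y)\overline{\phi(z)}\,dy\,dz,\qquad x'=x-\ga(y)+\ga(z).
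\]
Fix $s\in[0,1]$ and $w\in B_1$, write $v=v(y-z,w)$, and substitute
\[
(y,z)\mapsto(y+sv,z+sv).
\]
This map preserves Lebesgue measure, because it fixes $y-z$ and translates $z$ by an amount depending only on $y-z$. It also fixes $x'$, because $\ga(y)-\ga(z)=(y-z,\langle y-z,y+z\rangle)$ and $\langle y-z,v\rangle=0$. Averaging over $s$ and $w$, we obtain
\[
TT^*g(x)=\frac1{|B_1|}\int_{B_1}\iint g(x')J_x(y,z,w)\,dy\,dz\,dw,
\]
where
\[
J_x(y,z,w)=\int_0^1e^{iP_x(y+sv)-iP_{x'}(z+sv)}\phi(y+sv)\overline{\phi(z+sv)}\,ds.
\]

If $w\in B_1$ and $J_x\neq0$, then $|y-z|\leq2$. Hence $|v|\ll1$, and so $|y|,|z|\ll1$. We may therefore restrict $(y,z,w)$ to a fixed ball $B\subset\R^{3n}$ centered at the origin. There the amplitude in $J_x$ has bounded $C^1$ norm in $s$. Neither $P_x$ nor $P_{x'}$ depends on $s$, so \eqref{vdC} and \eqref{row} give
\[
|J_x|\ll\min(1,|F_{P_x}|^{-1/d})\qquad\text{on }B.
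\]
The right-hand side no longer involves $P_{x'}$. Since $\|P_x\|\geq r$, \eqref{injective} and \eqref{sublevel} show that the subset of $B$ on which $|F_{P_x}|\leq r^{1/2}$ has measure $O(r^{-1/(6d^2)})$. On the rest of $B$ we have $|J_x|^2\ll r^{-1/d}$. Thus $\int_B|J_x|^2\ll r^{-1/(6d^2)}$ uniformly in $x$, and by Cauchy--Schwarz,
\[
|TT^*g(x)|^2\ll r^{-1/(6d^2)}\int_B|g(x-\ga(y)+\ga(z))|^2\,dy\,dz\,dw.
\]
Integrating in $x$ gives $\|T\|^4=\|TT^*\|^2\ll r^{-1/(6d^2)}$, as required.
\end{proof}

\section{Step 4: Nonvanishing of the determinant $D_P$}\label{sec_det}

It remains to verify the hypothesis of Theorem \ref{thm_step3}.

\begin{thm}\label{thm_step4}
For each nonzero $P\in\Qcal_d$, there exist $v\in\R^n$ and $y,z\in v^\perp$ with $D_P(y,z,v)\neq0$.
\end{thm}

Write $p_2(y)=y\cdot A_2y$ with $A_2$ symmetric. Call $v\in\R^n$ \emph{generic} if $p_j(v)\neq0$ for every $j$ and the vectors $Av$, $A_2v$ are linearly independent. If these two vectors were dependent for all $v$, then every nonzero vector would be an eigenvector of $A^{-1}A_2$, and $p_2$ would be a multiple of $Q$. So each condition fails only on a proper algebraic subset of $\R^n$, and the generic vectors are dense.

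For generic $v$, define linear spaces of polynomials in $s$ by
\[
H_{z,v}=\Span_\R\{1,p_2(z+sv),\ldots,p_d(z+sv)\},\qquad H_v=\bigcap_{z\in v^\perp}H_{z,v}.
\]
The polynomials spanning $H_{z,v}$ have degrees exactly $0,2,3,\ldots,d$, since the coefficient of $s^j$ in $p_j(z+sv)$ is $p_j(v)$. We need two lemmas, in which $\partial_v=v\cdot\nabla$.

\begin{lemma}\label{lemma_H}
If $v$ is generic, then every element of $H_v$ of degree at most two is constant.
\end{lemma}

\begin{lemma}\label{lemma_Euler}
Let $q$ be a homogeneous polynomial of degree $m\geq1$ on $\R^n$. If $\partial_vq(y)=\partial_v^2q(y)=0$ whenever $\langle y,v\rangle=0$, then $q=0$.
\end{lemma}

\subsection{Completing the proof of Theorem \ref{thm_step4}}
Suppose that the conclusion fails for some $P\neq0$. Let $m\geq2$ be the degree of $P$, and let $q\neq0$ be its homogeneous part of degree $m$.

Fix a generic $v$, and let $y,z\in v^\perp$. The last $d-1$ rows of the matrix defining $D_P(y,z,v)$ are linearly independent, because they come from polynomials of distinct positive degrees. As the determinant vanishes, the first row lies in their span; that is, $P(y+sv)\in H_{z,v}$. Since $y$ and $z$ vary independently, we conclude that
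\[
P(y+sv)\in H_v\qquad\text{for all }y\in v^\perp.
\]

Apply this with $\rho y$ in place of $y$, for all $\rho\in\R$. Since $H_v$ is a linear space, it contains the coefficient of each power of $\rho$ in $P(\rho y+sv)$. By Taylor's formula, the coefficients of $\rho^{m-1}$ and $\rho^{m-2}$ have the form
\[
\partial_vq(y)\,s+b_0\qquad\text{and}\qquad\tfrac12\partial_v^2q(y)\,s^2+b_1s+b_2,
\]
with $b_0,b_1,b_2$ independent of $s$. By Lemma \ref{lemma_H} both are constant in $s$, so
\[
\partial_vq(y)=\partial_v^2q(y)=0\qquad\text{for all }y\in v^\perp.
\]
The generic vectors are dense and the hyperplane $v^\perp$ varies continuously with $v\neq0$, so these identities hold for every $v$. Lemma \ref{lemma_Euler} now gives $q=0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lemma_H}}
Let $h\in H_v$ have degree at most two. For each $z\in v^\perp$, comparing degrees in $H_{z,v}$ shows that
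\[
h(s)-h(0)=c\,\big(p_2(z+sv)-p_2(z)\big)=c\,\big(p_2(v)s^2+2(z\cdot A_2v)s\big)
\]
for some $c\in\R$. The coefficient of $s^2$ shows that $c$ does not depend on $z$. The coefficient of $s$ then shows that $c\,(z\cdot A_2v)$ is constant on $v^\perp=\{z:z\cdot Av=0\}$. But $z\mapsto z\cdot A_2v$ is a nonzero linear functional on this hyperplane, because $A_2v$ is not a multiple of $Av$. Hence $c=0$. \qed

\subsection{Proof of Lemma \ref{lemma_Euler}}
Fix $y$ with $Q(y)\neq0$. Then $\R^n=\R y\oplus y^\perp$, so $Q$ is non-degenerate on $y^\perp$. As $n\geq2$, we can choose $v\in y^\perp$ with $Q(v)\neq0$. For every $\theta\in\R$,
\[
\langle y+\theta v,\ Q(y)v-\theta Q(v)y\rangle=0.
\]
The hypothesis on first derivatives therefore gives
\[
\big(Q(y)v-\theta Q(v)y\big)\cdot\nabla q(y+\theta v)=0.
\]
Differentiating at $\theta=0$ and using Euler's identity, we find
\[
Q(y)\,\partial_v^2q(y)=Q(v)\,y\cdot\nabla q(y)=m\,Q(v)\,q(y).
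\]
The left-hand side vanishes by hypothesis. Thus $q$ vanishes on the dense set $\{Q\neq0\}$, and $q=0$. \qed

\medskip
Theorems \ref{thm_step4} and \ref{thm_step3} now give \eqref{single}. Theorem \ref{thm_step2} then gives \eqref{multi}, and Theorem \ref{thm_step1} completes the proof of Theorem \ref{thm_main}.

\begin{remark}
Each restriction in Theorem \ref{thm_main} has a visible role. The condition $n\geq2$ provides a nonzero direction $v\in(y-z)^\perp$ along which to average. The absence of linear phases keeps polynomials of degree one out of $H_v$, and the condition on $p_2$ keeps out those of degree two. The signature of $Q$ plays no role.
\end{remark}

\end{document}
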